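\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm,a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[On rates for Cauchy problems under the convergence condition]{On rates for accretive Cauchy problems under the convergence condition: a proof without derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P. Pinto and N. Pischke obtained rates of convergence and of metastability for the orbits and almost-orbits of the semigroup generated by an m-accretive operator that satisfies A. Pazy's convergence condition. We give a short proof of these results, under the same hypotheses and with the same bounds. Orbits are treated by summing one inequality for the resolvent, so that no differentiation or integration occurs. Almost-orbits are treated by one triangle inequality. This also yields a simpler rate of metastability, which does not involve a modulus of continuity for the projection onto the zero set.
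\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an m-accretive operator on a Banach space $X$. The long-time behavior of the Cauchy problem
\[
\begin{cases}
u'(t)\in -Au(t),\quad t>0,\\
u(0)=x
\end{cases}
\tag{$*$}
\]
is usually studied through the nonexpansive semigroup $\mathcal S=\{S(t)\mid t\geq 0\}$ of its generalized solutions. Crandall and Liggett \cite{CL} constructed this semigroup on $\overline{\dom A}$ by the exponential formula
\[
S(t)x=\lim_{n\to\infty}\Big(\mathrm{Id}+\frac tnA\Big)^{-n}x.
\]
Its orbits need not converge, even if $A$ has a zero. A sufficient condition for strong convergence was found by Pazy \cite{Paz} in Hilbert spaces and carried over to Banach spaces by Nevanlinna and Reich. Write $J$ for the duality map and $P$ for the nearest point projection onto $A^{-1}0$. Then the \emph{convergence condition} asks that
\[
\lim_{n\to\infty}\langle y_n,J(x_n-Px_n)\rangle=0\quad\text{imply}\quad\liminf_{n\to\infty}\norm{x_n-Px_n}=0
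\]
along every bounded sequence $(x_n,y_n)$ in the graph of $A$.

\begin{theorem}[Nevanlinna and Reich \cite{NR}]\label{thm:NR}
Suppose that $X$ is uniformly convex and uniformly smooth, and that the m-accretive operator $A$ has a zero and satisfies the convergence condition. Then each orbit of $\mathcal S$ has a strong limit in $A^{-1}0$.
\end{theorem}

The conclusion extends to the almost-orbits of Miyadera and Kobayasi \cite{MK}, whose definition we recall in Section \ref{sec:prelim}.

\begin{theorem}[Xu \cite{Xu}]\label{thm:Xu}
Under the same hypotheses, each almost-orbit of $\mathcal S$ has a strong limit in $A^{-1}0$.
\end{theorem}

Using methods of proof mining, Pinto and Pischke \cite{PP} made both theorems quantitative in terms of a \emph{weak modulus} for the convergence condition. Their main results are rates of convergence for orbits \cite[Theorems 4.3 and 4.4]{PP} and, building on these, a rate of metastability and a rate of convergence for almost-orbits \cite[Theorems 4.6 and 4.9]{PP}.\footnote{Numbers of statements in \cite{PP} refer to the arXiv version.} Their proof for orbits uses that $S(t)x$ is differentiable and solves $(*)$ almost everywhere when $x\in\dom A$. It combines a bound on the derivative with a differential inequality for the distance to $A^{-1}0$ taken from \cite{NR}, and then selects a sequence of suitable times outside a null set by integration. Their proof for almost-orbits passes through four intermediate claims and depends on the uniform continuity of $P$ on bounded sets. The same scheme is followed for second-order problems in \cite{Pis}.

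Here we prove all four theorems without these tools. The argument has three steps.
\begin{enumerate}
\item A weak modulus, although defined through sequences, can be applied to a single point of the graph of $A$ (Lemma \ref{lem:point}).
\item In $n$ resolvent steps of length $T/n$, the average of $\langle y,J(x-Px)\rangle$ is at most $b^2/(2T)$, where $b$ is the initial distance to $A^{-1}0$. By the first step, one of the iterates is close to a zero when $T$ is large. This estimate does not depend on $n$, so it passes to $S(T)$ (Theorem \ref{thm:orbit}).
\item From then on, the orbit stays close to \emph{one fixed} zero. An almost-orbit stays close to that zero for as long as it follows the orbit (Theorem \ref{thm:almost}). There is thus no need to compare the projections of different points.
\end{enumerate}
The resulting rate of metastability calls the rate given for the almost-orbit only once and needs no modulus of continuity for $P$. The exact bounds of \cite{PP} are recovered in Corollaries \ref{cor:orbit} and \ref{cor:almost}. Apart from textbook facts on Banach spaces, the only result we quote is the theorem of Crandall and Liggett that defines $\mathcal S$.

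Several ingredients come from earlier work. The inequality for one resolvent step (Lemma \ref{lem:step}) is essentially the one behind the convergence of the implicit iteration in \cite{NR}; see also the survey of Peypouquet and Sorin \cite{PS}, where discrete and continuous time are treated in parallel. Passing estimates through the exponential formula is a standard device. Trapping an orbit near a zero is the usual argument for Fej\'er monotone systems, of which \cite{KLN,FP} give general quantitative accounts. That almost-orbits inherit strong convergence from orbits was shown in great generality by \'Alvarez and Peypouquet \cite{AP}, after a special case due to Passty \cite{Pas} (see \cite[Section 8.2]{PS}), and our third step is a quantitative form of their argument. The metastable almost-orbit condition is due to Kohlenbach and Koutsoukou-Argyraki \cite{KKA}, and the auxiliary functions $g$, $h$ and $j$ below are those of \cite{PP}. What we add is the first step and the observation that, together with it, the discrete inequality can replace the whole continuous-time analysis without loss in the bounds.

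Section \ref{sec:prelim} collects notation and standard facts. Section \ref{sec:CC} contains the lemma on moduli, and Section \ref{sec:rates} the results on orbits and almost-orbits. In Section \ref{sec:aspects} we comment on which assumptions the proofs use.

\section{Preliminaries}\label{sec:prelim}

\subsection{The duality map and nearest points}

Throughout, $X$ is a real Banach space which is uniformly convex and uniformly smooth, and $0\in\N$. For $x\in X$, we denote by $J(x)$ the unique functional with $\langle x,J(x)\rangle=\norm{x}^2$ and $\norm{J(x)}=\norm{x}$. It is the derivative of $\frac12\norm{\cdot}^2$ at $x$. If $Z\subseteq X$ is nonempty, closed and convex, then each $x\in X$ has a unique nearest point $Px\in Z$ (see e.g.\ \cite{Tak} for these facts). Moreover,
\begin{equation}\label{eq:proj}
\langle q-Px,J(x-Px)\rangle\leq 0\qquad\text{for all }q\in Z.
\end{equation}
Indeed, the function $s\mapsto\frac12\norm{x-Px-s(q-Px)}^2$ attains its minimum over $[0,1]$ at $s=0$, and its derivative there is the negative of the left-hand side.

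\subsection{Accretive operators and their resolvents}

We fix an m-accretive operator $A\subseteq X\times X$. This means that $\langle y-y',J(x-x')\rangle\geq0$ for all $(x,y),(x',y')\in A$ and that $\mathrm{Id}+\lambda A$ is onto for all $\lambda>0$. The resolvents
\[
R_\lambda:=(\mathrm{Id}+\lambda A)^{-1}:X\to\dom A
\]
are then single-valued and nonexpansive (see \cite{Bar}), and $R_\lambda(x+\lambda y)=x$ for $(x,y)\in A$. Hence $Z:=A^{-1}0$ is the fixed point set of each $R_\lambda$. As $X$ is strictly convex, $Z$ is closed and convex.

We assume that $Z\neq\emptyset$ and fix $p\in Z$. Let $P$ be the nearest point projection onto $Z$ and put
\[
d(x):=\operatorname{dist}(x,Z)=\norm{x-Px}.
\]
Like every distance function, $d$ is continuous. Since $(Px,0)\in A$, accretivity gives
\begin{equation}\label{eq:pos}
\langle y,J(x-Px)\rangle\geq0\qquad\text{for all }(x,y)\in A.
\end{equation}

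\subsection{The generated semigroup and its almost-orbits}

\begin{theorem}[Crandall and Liggett \cite{CL}]
For $x\in\overline{\dom A}$ and $t>0$, the limit $S(t)x=\lim_{n\to\infty}R_{t/n}^nx$ exists. With $S(0)=\mathrm{Id}$, the $S(t)$ are nonexpansive self-maps of $\overline{\dom A}$ that satisfy $S(t+s)=S(t)S(s)$.
\end{theorem}

Each $q\in Z$ is fixed by the resolvents and hence by all $S(t)$. Therefore
\begin{equation}\label{eq:fejer}
\norm{S(t)x-q}\leq\norm{S(s)x-q}\qquad\text{for all }t\geq s\geq0,\ x\in\overline{\dom A},\ q\in Z.
\end{equation}

A continuous function $u:[0,\infty)\to\overline{\dom A}$ is an \emph{almost-orbit} if $\sup_{\tau\geq0}\norm{u(m+\tau)-S(\tau)u(m)}$ tends to $0$ as $m\to\infty$. Following \cite{KKA,PP}, we call $\Phi$ a \emph{rate of metastability for the almost-orbit condition} if
\begin{equation}\label{eq:meta}
\forall l\in\N\ \forall g:\N\to\N\ \exists m\leq\Phi(l,g)\ \forall\tau\in[0,g(m)]\left(\norm{u(m+\tau)-S(\tau)u(m)}\leq\frac1{l+1}\right),
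\end{equation}
with $m$ ranging over $\N$. We call $\Phi:\N\to\N$ a \emph{rate of convergence for the almost-orbit condition} if
\begin{equation}\label{eq:conv}
\forall l\in\N\ \forall m\geq\Phi(l)\ \forall\tau\geq0\left(\norm{u(m+\tau)-S(\tau)u(m)}\leq\frac1{l+1}\right).
\end{equation}
Finally, $\Gamma$ is a \emph{rate of metastability for $u$} if
\[
\forall k\in\N\ \forall f:\N\to\N\ \exists n\leq\Gamma(k,f)\ \forall t,t'\in[n,n+f(n)]\left(\norm{u(t)-u(t')}\leq\frac1{k+1}\right).
\]

\section{The convergence condition and its moduli}\label{sec:CC}

Three kinds of moduli for the convergence condition are introduced in \cite{PP}. The results there are stated for the weakest one, and we assume no more than this.

\begin{definition}[\cite{PP}]
A map $\Omega:\N\times\N^\N\to\N^\N$ is a \emph{weak modulus for the convergence condition} if the following holds for all $K\in\N$, all $\varphi:\N\to\N$ and all sequences $(x_n,y_n)\subseteq A$ with $\norm{x_n},\norm{y_n}\leq K$: whenever
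\[
\forall k\in\N\ \forall n\geq\varphi(k)\left(\lvert\langle y_n,J(x_n-Px_n)\rangle\rvert\leq\frac1{k+1}\right),
\]
we have
\[
\forall k\in\N\ \exists n\leq\Omega(K,\varphi)(k)\left(d(x_n)\leq\frac1{k+1}\right).
\]
\end{definition}

From now on, $\Omega$ is a weak modulus for the convergence condition of $A$, and $\id$ is the identity on $\N$.

\begin{lemma}\label{lem:point}
Let $k,K\in\N$ with $K\geq\norm{p}$, and put $N=\Omega(K,\id)(k)$. If $(x,y)\in A$ and $\norm x,\norm y\leq K$, then
\[
\langle y,J(x-Px)\rangle\leq\frac1{N+1}\quad\text{implies}\quad d(x)\leq\frac1{k+1}.
\]
\end{lemma}

\begin{proof}
Put $(x_n,y_n)=(x,y)$ for $n\leq N$ and $(x_n,y_n)=(p,0)$ for $n>N$. By the hypothesis and \eqref{eq:pos}, we have $\lvert\langle y_n,J(x_n-Px_n)\rangle\rvert\leq1/(n+1)$ for every $n$. So the definition applies with $\varphi=\id$ and gives an $n\leq N$ with $d(x_n)\leq1/(k+1)$. But $x_n=x$.
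\end{proof}

\begin{remark}
In the terminology of \cite{PP}, the lemma says that $(K,k)\mapsto\Omega(\max\{K,\lceil\norm p\rceil\},\id)(k)$ is a \emph{full} modulus, which is the strongest of the three notions. Given a bound on the norm of a zero, all three therefore carry the same information.
\end{remark}

\section{Quantitative results on orbits and almost-orbits}\label{sec:rates}

\subsection{The asymptotic behavior of orbits}

We first record what one resolvent step does.

\begin{lemma}[essentially \cite{NR}]\label{lem:step}
Let $(z,v)\in A$ and $\lambda>0$, and put $z'=R_\lambda z$ and $v'=(z-z')/\lambda$. Then $(z',v')\in A$, $\norm{z'-p}\leq\norm{z-p}$, $\norm{v'}\leq\norm v$ and
\[
0\leq2\lambda\langle v',J(z'-Pz')\rangle\leq d(z)^2-d(z')^2.
\]
\end{lemma}

\begin{proof}
We have $(z',v')\in A$ by the definition of $R_\lambda$. The two norm bounds hold because $R_\lambda$ is nonexpansive and sends $z$, $p$ and $z+\lambda v$ to $z'$, $p$ and $z$, respectively. Write $j=J(z'-Pz')$, so that $\norm j=d(z')$. Applying \eqref{eq:proj} at $z'$ with $q=Pz$, we get
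\[
d(z')^2+\lambda\langle v',j\rangle=\langle z-Pz',j\rangle\leq\langle z-Pz,j\rangle\leq d(z)\,d(z')\leq\tfrac12d(z)^2+\tfrac12d(z')^2.
\]
This is the upper bound, and the lower bound is \eqref{eq:pos}.
\end{proof}

\begin{theorem}\label{thm:orbit}
Let $x\in\overline{\dom A}$ and $(z,v)\in A$. Let $k,K\in\N$ and $T>0$ satisfy
\[
K\geq\max\{\norm v,\norm{z-p}+\norm p\}\quad\text{and}\quad T\geq\tfrac12d(z)^2\big(\Omega(K,\id)(k)+1\big).
\]
Then there is a $q\in Z$ such that
\[
\forall t\geq T\left(\norm{S(t)x-q}\leq\norm{x-z}+\frac1{k+1}\right).
\]
\end{theorem}

\begin{proof}
Fix $n\geq1$ and put $\lambda=T/n$. Starting from $(z_0,v_0)=(z,v)$, apply Lemma \ref{lem:step} $n$ times. This gives pairs $(z_i,v_i)\in A$ with $z_i=R_\lambda^iz$ and $\norm{z_i},\norm{v_i}\leq K$. The numbers $d(z_i)$ are nonincreasing, and telescoping yields
\[
\frac1n\sum_{i=1}^n\langle v_i,J(z_i-Pz_i)\rangle\leq\frac{d(z)^2}{2n\lambda}=\frac{d(z)^2}{2T}\leq\frac1{\Omega(K,\id)(k)+1}.
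\]
Some term of the sum is at most the average. For its index $i$, Lemma \ref{lem:point} gives
\[
d(R_{T/n}^nz)=d(z_n)\leq d(z_i)\leq\frac1{k+1}.
\]
Letting $n\to\infty$, we obtain $d(S(T)z)\leq1/(k+1)$. Put $q=PS(T)z$. For $t\geq T$, it follows from \eqref{eq:fejer} that
\[
\norm{S(t)x-q}\leq\norm{S(T)x-q}\leq\norm{x-z}+d(S(T)z).\qedhere
\]
\end{proof}

The rates of \cite{PP} for orbits are two instances of this theorem. To state them, put
\[
\chi_b(n):=\left\lceil\tfrac12b^2+1\right\rceil(n+1).
\]
Note that $T=\chi_b(\Omega(K,\id)(k))$ is admissible in Theorem \ref{thm:orbit} whenever $b\geq d(z)$. We say that a nondecreasing $F:\N\to\N$ is an \emph{approximation bound} for $x\in\overline{\dom A}$ if
\[
\forall n\in\N\ \exists(z,v)\in A\left(\norm z,\norm v\leq F(n)\ \land\ \norm{x-z}\leq\frac1{n+1}\right).
\]

\begin{corollary}[{\cite[Theorems 4.3 and 4.4]{PP}}]\label{cor:orbit}
Let $k,b,K\in\N$. In each of the following cases, we have $\norm{S(t)x-S(t')x}\leq1/(k+1)$ for all $t,t'\geq T$:
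\begin{enumerate}
\item $(x,v)\in A$, $b\geq d(x)$, $K\geq\max\{\norm v,\norm{x-p}+\norm p\}$ and $T=\chi_b(\Omega(K,\id)(2k+1))$;
\item $x\in\overline{\dom A}$ has an approximation bound $F$, $b\geq d(x)+\norm x+F(3k+2)$, $K\geq F(3k+2)+2\norm p$ and $T=\chi_b(\Omega(K,\id)(6k+5))$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), use Theorem \ref{thm:orbit} with $z=x$ and with $2k+1$ in place of $k$. For (ii), use it with $6k+5$ in place of $k$ and with the pair $(z,v)$ that $F$ provides for $n=3k+2$, noting that $d(z)\leq d(x)+\norm x+\norm z\leq b$. In both cases, we get a $q$ with $\norm{S(t)x-q}\leq1/(2(k+1))$ for all $t\geq T$.
\end{proof}

\subsection{The asymptotic behavior of almost-orbits}

Let $u$ be an almost-orbit, and let $B\in\N$ satisfy $\norm{u(t)-p}\leq B$ for all $t\geq0$. For $m,k\in\N$, let $F_m$ be an approximation bound for $u(m)$, choose $K_{m,k}\in\N$ with
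\begin{equation}\label{eq:K}
K_{m,k}\geq\max\{F_m(3k+2),\,B+1+\norm p\},
\end{equation}
and put
\[
\Omega_m(k):=\chi_{B+1}\big(\Omega(K_{m,k},\id)(3k+2)\big).
\]

\begin{theorem}\label{thm:almost}
Let $k,l\in\N$.
\begin{enumerate}
\item Suppose that $\Phi$ satisfies \eqref{eq:meta}. Given $f:\N\to\N$, define
\[
g(m):=\Omega_m(k)+f(m+\Omega_m(k)),\qquad\Psi(k,l,f):=\Phi(l,g)+\max\{\Omega_m(k)\mid m\leq\Phi(l,g)\}.
\]
Then there are a natural number $n\leq\Psi(k,l,f)$ and a $q\in Z$ with
\begin{equation}\label{eq:ball}
\norm{u(t)-q}\leq\frac1{k+1}+\frac1{l+1}
\end{equation}
for all $t\in[n,n+f(n)]$. In particular, $(k,f)\mapsto\Psi(4k+3,4k+3,f)$ is a rate of metastability for $u$.
\item Suppose that $\Phi$ satisfies \eqref{eq:conv}. Then there is a $q\in Z$ such that \eqref{eq:ball} holds for all $t\geq\Phi(l)+\Omega_{\Phi(l)}(k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $m\in\N$. Choose $(z,v)\in A$ with $\norm v\leq F_m(3k+2)$ and $\norm{u(m)-z}\leq1/(3(k+1))$. Then $d(z)\leq\norm{z-p}\leq B+1$. So Theorem \ref{thm:orbit} applies with $x=u(m)$, $K=K_{m,k}$, $T=\Omega_m(k)$ and $3k+2$ in place of $k$. It gives a $q\in Z$ with $\norm{S(\tau)u(m)-q}\leq2/(3(k+1))$ for $\tau\geq\Omega_m(k)$, and hence
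\[
\norm{u(m+\tau)-q}\leq\frac1{k+1}+\norm{u(m+\tau)-S(\tau)u(m)}\qquad\text{for all }\tau\geq\Omega_m(k).
\]
For (ii), take $m=\Phi(l)$. For (i), take $m\leq\Phi(l,g)$ as in \eqref{eq:meta} and put $n=m+\Omega_m(k)$. Then $n\leq\Psi(k,l,f)$, and $[n,n+f(n)]$ consists exactly of the times $m+\tau$ with $\Omega_m(k)\leq\tau\leq g(m)$.
\end{proof}

This already gives a rate of metastability and a rate of convergence for $u$, from fewer data than are used in \cite{PP}. However, the rate of metastability in \cite{PP} evaluates $\Phi$ at other arguments than ours, so we also derive it in its exact form. In \cite{PP}, the function $\omega$ below is a modulus of uniform continuity for $P$. We need only the normalization $\omega(r,k)\geq k$ that is imposed there.

\begin{corollary}[{\cite[Theorems 4.6 and 4.9]{PP}}]\label{cor:almost}
Let $\omega:\N^2\to\N$ be any function with $\omega(r,k)\geq k$ for all $r,k$, and suppose that $K_{m,k}\geq\max\{F_m(\omega(B+1,3k+2)),B+1+\norm p\}$ for all $m,k$.
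\begin{enumerate}
\item If $\Phi$ satisfies \eqref{eq:meta}, then
\[
\Gamma(k,f):=\max\{\Gamma'(8k+7,j_{k,f}),\,\Phi(8k+7,h_{N,f})\mid N\leq\Gamma'(8k+7,j_{k,f})\}
\]
is a rate of metastability for $u$, where
\begin{align*}
\Gamma'(k,f)&:=\Psi(3k+2,\omega(B,3k+2),f),\\
h_{N,f}(n)&:=f(\max\{N,n\})+\max\{N,n\}-n,\\
j_{k,f}(n)&:=\max\{n,\Phi(8k+7,h_{n,f})\}-n.
\end{align*}
\item If $\Phi$ satisfies \eqref{eq:conv} and $s^*=\Phi(\omega(B,24k+23))$, then $\norm{u(t)-u(t')}\leq1/(k+1)$ for all $t,t'\geq s^*+\Omega_{s^*}(24k+23)$.
\end{enumerate}
\end{corollary}

When $\Psi$ is written out, $\Gamma'$ and $\Gamma$ are precisely the functionals of the same names in \cite{PP}. The bound in \cite{PP} corresponding to (ii) is the maximum of ours and $\Phi(8k+7)$.

\begin{proof}
As $F_m$ is nondecreasing, \eqref{eq:K} holds. Put $\eps=1/(8(k+1))$. We use Theorem \ref{thm:almost} with $24k+23$ and $\omega(B,24k+23)$ in place of $k$ and $l$, so that the right-hand side of \eqref{eq:ball} is at most $\eps$. This gives (ii) at once.

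For (i), the theorem, applied to the function $j_{k,f}$, gives $N\leq\Gamma'(8k+7,j_{k,f})$ and $q\in Z$ with $\norm{u(t)-q}\leq\eps$ on $[N,N+j_{k,f}(N)]$. Choose $m\leq\Phi(8k+7,h_{N,f})$ as in \eqref{eq:meta} and put $n=\max\{N,m\}$. Then $N\leq n\leq N+j_{k,f}(N)\leq\Gamma(k,f)$, and in particular $\norm{u(n)-q}\leq\eps$. Since $m+h_{N,f}(m)=n+f(n)$, we also have $\norm{u(t)-S(t-m)u(m)}\leq\eps$ on $[m,n+f(n)]$. For $t\in[n,n+f(n)]$, it now follows from \eqref{eq:fejer} that
\[
\norm{u(t)-q}\leq\eps+\norm{S(t-m)u(m)-q}\leq\eps+\norm{S(n-m)u(m)-q}\leq2\eps+\norm{u(n)-q}\leq3\eps.
\]
As $6\eps\leq1/(k+1)$, the proof is complete.
\end{proof}

\section{Aspects of the above proofs}\label{sec:aspects}

\subsection{The limit}

By Theorem \ref{thm:almost}(ii), an almost-orbit eventually stays in balls of arbitrarily small radius centered in the closed set $Z$. It therefore converges strongly to a zero of $A$. The same applies to orbits by Theorem \ref{thm:orbit}. So the identification of the limit in Theorems \ref{thm:NR} and \ref{thm:Xu} needs no separate argument.

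\subsection{The geometry of the space}

Uniform convexity and uniform smoothness served only to provide maps $P$ and $J$ with the properties \eqref{eq:proj} and \eqref{eq:pos}. The theorem of Crandall and Liggett holds in every Banach space. Hence Sections \ref{sec:CC} and \ref{sec:rates} remain valid word for word for an m-accretive operator on any real Banach space, provided that the nearest point map onto $Z$ and the duality map have selections satisfying \eqref{eq:proj} and \eqref{eq:pos}, and that $\Omega$ refers to these selections.

Such an extension is discussed in \cite[Section 5.2]{PP}. It goes back to the last section of \cite{NR}, where the semigroup is also required to be differentiable. The present proof shows that neither this requirement nor any continuity of the selections is needed.

\begin{thebibliography}{99}

\bibitem{AP}
F.~\'Alvarez and J.~Peypouquet.
Asymptotic almost-equivalence of abstract evolution systems.
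arXiv:0904.2157, 2009.

\bibitem{Bar}
V.~Barbu.
\emph{Nonlinear Semigroups and Differential Equations in Banach Spaces}.
Noordhoff, Leyden, 1976.

\bibitem{CL}
M.~G. Crandall and T.~M. Liggett.
Generation of semi-groups of nonlinear transformations on general Banach spaces.
\emph{Amer. J. Math.}, 93:265--298, 1971.

\bibitem{FP}
A.~Freund and N.~Pischke.
Effective rates for continuous-time quasi-Fej\'er monotone dynamical systems.
arXiv:2603.23708, 2026.

\bibitem{KKA}
U.~Kohlenbach and A.~Koutsoukou-Argyraki.
Rates of convergence and metastability for abstract Cauchy problems generated by accretive operators.
\emph{J. Math. Anal. Appl.}, 423:1089--1112, 2015.

\bibitem{KLN}
U.~Kohlenbach, G.~L\'opez-Acedo and A.~Nicolae.
Moduli of regularity and rates of convergence for Fej\'er monotone sequences.
\emph{Israel J. Math.}, 232:261--297, 2019.

\bibitem{MK}
I.~Miyadera and K.~Kobayasi.
On the asymptotic behaviour of almost-orbits of nonlinear contraction semigroups in Banach spaces.
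\emph{Nonlinear Anal.}, 6:349--365, 1982.

\bibitem{NR}
O.~Nevanlinna and S.~Reich.
Strong convergence of contraction semigroups and of iterative methods for accretive operators in Banach spaces.
\emph{Israel J. Math.}, 32:44--58, 1979.

\bibitem{Pas}
G.~B. Passty.
Preservation of the asymptotic behavior of a nonlinear contraction semigroup by backward differencing.
\emph{Houston J. Math.}, 7:103--110, 1981.

\bibitem{Paz}
A.~Pazy.
Strong convergence of semigroups of nonlinear contractions in Hilbert space.
\emph{J. Analyse Math.}, 34:1--35, 1978.

\bibitem{PS}
J.~Peypouquet and S.~Sorin.
Evolution equations for maximal monotone operators: asymptotic analysis in continuous and discrete time.
\emph{J. Convex Anal.}, 17:1113--1163, 2010. arXiv:0905.1270.

\bibitem{PP}
P.~Pinto and N.~Pischke.
On computational properties of Cauchy problems generated by accretive operators.
\emph{Doc. Math.}, 28:1235--1274, 2023. arXiv:2301.06880.

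\bibitem{Pis}
N.~Pischke.
Rates of convergence for the asymptotic behavior of second-order Cauchy problems.
arXiv:2304.08213, 2023.

\bibitem{Tak}
W.~Takahashi.
\emph{Nonlinear Functional Analysis}.
Yokohama Publishers, Yokohama, 2000.

\bibitem{Xu}
H.-K. Xu.
Strong asymptotic behavior of almost-orbits of nonlinear semigroups.
\emph{Nonlinear Anal.}, 46:135--151, 2001.

\end{thebibliography}

\end{document}
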